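# A short proof of Arveson's minimality theorem for $E_0$-semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson proved that every $E_0$-dilation of a completely positive semigroup has a smallest multiplicative corner containing the original one. He expressed its unit through a projective cocycle, constructed as a limit over partitions, and deduced several criteria for minimality. We give a short, self-contained proof of these results. The main step is a two-case commutation check. The cocycle is then given by a closed formula, and no partitions occur. Neither separability nor continuity in time is needed.

## 1. Statement

Let $M\subseteq B(H)$ be a von Neumann algebra containing $1$. Let $\alpha=(\alpha_t)_{t\ge0}$ be normal unital $*$-endomorphisms of $M$ with $\alpha_0=\mathrm{id}$ and $\alpha_{s+t}=\alpha_s\alpha_t$. If every map $t\mapsto\alpha_t(x)$ is weakly continuous, $\alpha$ is an *$E_0$-semigroup*. We do not assume this continuity. Square brackets denote closed linear span. The terminology is that of [1].

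A projection $r\in M$ is *increasing* if $\alpha_t(r)\ge r$ for all $t$, or equivalently $r\alpha_t(r)r=r$. In that case $\alpha_t(r)$ increases with $t$. The maps $x\mapsto r\alpha_t(x)r$ then form a semigroup of unital completely positive maps on $rMr$, because
$$r\alpha_s\big(r\alpha_t(x)r\big)r=r\alpha_s(r)\,\alpha_{s+t}(x)\,\alpha_s(r)r=r\alpha_{s+t}(x)r .$$
This semigroup is the *compression* of $\alpha$ to $rMr$, and $\alpha$ is a *dilation* of it. We call an increasing projection $r$ *multiplicative* if these maps are multiplicative.

Fix a nonzero increasing projection $p$, and let $\phi$ be the compression of $\alpha$ to $pMp$. The dilation $\alpha$ is *minimal over* $\phi$ if $1$ is the only multiplicative projection above $p$.

A *projective cocycle* is a family $(c_t)_{t>0}$ of nonzero projections with
$$c_t\in M\cap\alpha_t(M)',\qquad c_{s+t}=c_s\alpha_s(c_t).$$
It *dominates* $p$ if $c_t\ge p$ for all $t>0$.

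Call the operators $\alpha_s(a)$, with $s\ge0$ and $a\in pMp$, the *translates*. Let $N\subseteq M$ be the unital von Neumann algebra they generate. Let $e$ be the projection onto
$$[NpH]=\big[\alpha_{t_1}(a_1)\cdots\alpha_{t_n}(a_n)\xi:\ n\ge1,\ t_k\ge0,\ a_k\in pMp,\ \xi\in pH\big].$$
This is the projection called $p_+$ in [1]. Finally, put $p_\infty=\lim_{t\to\infty}\alpha_t(p)$. All limits of operators are strong limits.

**Theorem A** ([1, Theorem A]). *The projection $e$ is increasing and multiplicative, and it is the smallest such projection above $p$. The compression of $\alpha$ to $eMe$ is a dilation of $\phi$ that is minimal over $\phi$. It is an $E_0$-semigroup if $\alpha$ is one.*

**Theorem B** ([1, Theorem B] for factors). *The following are equivalent.*

1. *$\alpha$ is minimal over $\phi$.*
2. *$[NpH]=H$.*
3. *$N=M$, and the central carrier of $p$ in $M$ is $1$.*

*If $M$ is a factor, (3) says just that the translates generate $M$.*

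**Theorem C** ([1, Theorem 3.5 and Corollary 3.13], with an explicit cocycle). *Let $q_t$ be the projection onto $[\alpha_t(M)eH]$. Then $(q_t)_{t>0}$ is the smallest projective cocycle dominating $p$, and*
$$e=q_t\,\alpha_t(e)\qquad(t\ge0).$$
*The projection $p_\infty$ lies in $M_\infty=\bigcap_t\alpha_t(M)$, the limit $q_\infty=\lim_{t\to\infty}q_t$ lies in $M\cap M_\infty'$, and*
$$e=p_\infty q_\infty .$$
*Consequently, $\alpha$ is minimal over $\phi$ if and only if $p_\infty=1$ and the only projective cocycle dominating $p$ is the constant cocycle $1$.*

## 2. Earlier proofs, and what is new

The existence and uniqueness of minimal dilations go back to Bhat [4]. The theorems above are Arveson's. Their difficulty lies in showing that $e$ is increasing and in producing the cocycle.

**The original proof [1].** Arveson starts with the projections $f_t$ onto $[\alpha_t(M)pH]$, for which he proves the inequality $f_{s+t}\le f_s\alpha_s(f_t)$. He obtains a cocycle as a limit of products indexed by the partitions of $[0,t]$ (Proposition 2.4 and Corollary 2.5). He then proves $f_t\alpha_t(e)\le e$ (Lemma 3.9), iterates this along partitions, and passes to limits to obtain $e=p_\infty q_\infty$. Theorem A is deduced from this factorization.

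**Later treatments.** The theory reappears in Arveson's book [3, §8.9], where the equivalence of (1) and (3) is given for general $M$. Shalit [5, §2.2] points out that multiplicativity of $e$ is clear and that the real issue is whether $e$ is increasing. For this he refers to [3, Proposition 8.3.4].

The shortest earlier argument I know for that point is the one in [2, Proposition 4.2], written there for a single endomorphism of a $C^*$-algebra. In our notation, it shows that the ideal
$$\{x\in N:pNxNp=0\}=(1-e)N$$
is $\alpha$-invariant. It uses the Schwarz inequality and a case analysis of words of arbitrary length in the translates. It does not give Theorem C.

Shalit and Skeide [6, §21] study minimality over general monoids. My comparison of proofs is with [1] and [2]. I rely on [5] for the content of [3], and have consulted [6, §21] only in part.

**What is new.** The contribution is the proof, which rests on two observations.

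- **The projection $\alpha_t(e)$ commutes with every translate.** This is checked one translate at a time and gives $\alpha_t(e)\ge e$ at once. Theorem A therefore needs neither cocycles nor any analysis of words.
- **With $e$ in place of $p$, the family $f_t$ is already a cocycle**, and it is the smallest one dominating $p$. This removes both the construction over partitions and the iteration along them.

The remaining ingredients come from [1] and are proved again here. The inclusion (2) below is contained in its Proposition 3.14, and step A3 uses the calculation of its Proposition 1.7. The calculations in C1 and C3 are shorter forms of those in its Lemma 3.9 and formula (3.7).

## 3. Proofs

We use the double commutant theorem, the fact that $M$ is spanned by its unitaries, and the fact that normal $*$-homomorphisms preserve suprema of projections.

### Two elementary facts about $e$

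The space $[NpH]$ is invariant under $N$. It is also invariant under $N'$, since $p\in N$. So $e$ is a central projection of $N$, and $p\le e\in M$. Any $N$-invariant closed subspace containing $pH$ contains $[NpH]$. Hence:
$$\text{if a projection } r\ge p \text{ commutes with every translate, then } r\ge e. \tag{1}$$

Next,
$$eMe\subseteq N. \tag{2}$$
To see this, let $x\in M$ and $y\in N'$. For $b,c\in N$ we have $pb^*xcp\in pMp\subseteq N$, so
$$pb^*(xy-yx)cp=(pb^*xcp)\,y-y\,(pb^*xcp)=0 .$$
Thus $e(xy-yx)e=0$. Since $y$ commutes with $e$, it commutes with $exe$. Therefore $exe\in N''=N$.

### Proof of Theorem A

**A1. $e$ is increasing.** Fix $t$, and consider a translate $\alpha_s(a)$.

- If $s\le t$, then $\alpha_s(p)\le\alpha_t(p)\le\alpha_t(e)$. So $\alpha_t(e)$ acts as a two-sided unit on $\alpha_s(a)$.
- If $s\ge t$, then $e$ commutes with $\alpha_{s-t}(a)\in N$. Applying $\alpha_t$ shows that $\alpha_t(e)$ commutes with $\alpha_s(a)$.

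Thus $\alpha_t(e)$ commutes with every translate. Also $\alpha_t(e)\ge\alpha_t(p)\ge p$. By (1), $\alpha_t(e)\ge e$.

**A2. $e$ is multiplicative.** The map $\alpha_t$ is normal and unital and sends translates to translates, so $\alpha_t(N)\subseteq N$. By (2), $\alpha_t(eMe)\subseteq N$. Hence
$$e\ \text{ commutes with }\ \alpha_t(eMe), \tag{3}$$
and so $x\mapsto e\alpha_t(x)e$ is multiplicative on $eMe$.

**A3. $e$ is smallest.** Let $r\ge p$ be multiplicative. Let $x=\alpha_s(a)$ with $a=a^*\in pMp\subseteq rMr$. Then
$$\big((1-r)xr\big)^*\big((1-r)xr\big)=r\alpha_s(a^2)r-\big(r\alpha_s(a)r\big)^2=0 .$$
So $xr=rxr$, and taking adjoints gives $xr=rx$. By linearity $r$ commutes with every translate. By (1), $r\ge e$.

**A4. The compression is minimal.** By A1 and A2, the maps $\beta_t(x)=e\alpha_t(x)e$ form a semigroup of normal unital $*$-endomorphisms of $eMe$. It is weakly continuous if $\alpha$ is. For a projection $r\le e$ in $M$ and $x\in rMr$, we have $r\beta_t(x)r=r\alpha_t(x)r$. So $r$ is increasing, or multiplicative, for $\beta$ exactly when it is so for $\alpha$, and the two compressions agree. Taking $r=p$ shows that $\beta$ dilates $\phi$. By A3, it is minimal over $\phi$. ∎

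### Proof of Theorem B

By Theorem A, $\alpha$ is minimal exactly when $e=1$, which is condition 2. If $e=1$, then $M=eMe\subseteq N$, so $N=M$. Whenever $N=M$, the projection $e$ has range $[MpH]$ and is therefore the central carrier of $p$ in $M$. So conditions 2 and 3 are equivalent. In a factor, every nonzero projection has central carrier $1$. ∎

It makes no difference in condition 3 whether the unit is adjoined when generating $N$. Indeed, if $e=1$ the translates act nondegenerately, so the weakly closed algebra they generate already contains $1$.

### Proof of Theorem C

The range of $q_t$ is invariant under $\alpha_t(M)$, so $q_t\in\alpha_t(M)'$. With $u$ running over the unitaries of $M$,
$$q_t=\bigvee_u\alpha_t(u)\,e\,\alpha_t(u)^* . \tag{4}$$
In particular $q_t\in M$ and $q_t\ge e\ge p\ne0$.

**C1. $q_t\alpha_t(e)=e$.** The projections $q_t$ and $\alpha_t(e)$ commute and lie above $e$, so their product is a projection above $e$. For $x\in M$, the identity $e=\alpha_t(e)e$ and (3) give
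$$\alpha_t(e)\,\alpha_t(x)\,e=\alpha_t(exe)\,e=e\,\alpha_t(exe).$$
Hence $\alpha_t(e)$ maps $q_tH=[\alpha_t(M)eH]$ into $eH$. This is the reverse inequality.

**C2. $q$ is a cocycle.** Since $q_s$ commutes with $\alpha_s(M)$, the map $x\mapsto q_s\alpha_s(x)$ is a normal $*$-homomorphism. Apply it to (4) and use C1:
$$q_s\alpha_s(q_t)=\bigvee_u\alpha_{s+t}(u)\,q_s\alpha_s(e)\,\alpha_{s+t}(u)^*=\bigvee_u\alpha_{s+t}(u)\,e\,\alpha_{s+t}(u)^*=q_{s+t}.$$

**C3. $q$ is smallest.** Let $c$ be a projective cocycle dominating $p$, and put $c_0=1$. Fix $t>0$, and consider a translate $\alpha_s(a)$.

- If $s<t$, write $c_t=c_s\,\alpha_s(c_{t-s})$. The first factor commutes with $\alpha_s(a)$ by the definition of a projective cocycle. So does the second, because $c_{t-s}\ge p$ acts as a two-sided unit on $a$.
- If $s\ge t$, then $\alpha_s(a)\in\alpha_t(M)$, which commutes with $c_t$.

By (1), $c_t\ge e$. Since $c_tH$ is invariant under $\alpha_t(M)$, it contains $[\alpha_t(M)eH]$. Thus $c_t\ge q_t$.

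**C4. The factorization.** By normality, $\alpha_t(p_\infty)=p_\infty$ for all $t$, so $p_\infty\in M_\infty$. The projection $p_\infty$ acts as a two-sided unit on every translate, so $e\le p_\infty$ by (1). Therefore
$$\alpha_t(p)\le\alpha_t(e)\le p_\infty ,$$
and $\alpha_t(e)\to p_\infty$.

The projections $q_t$ decrease by C2 and commute with $M_\infty$. So $q_\infty$ exists and lies in $M\cap M_\infty'$. Letting $t\to\infty$ in C1 gives $e=q_\infty p_\infty=p_\infty q_\infty$.

Finally, $e=1$ if and only if $p_\infty=1$ and $q_t=1$ for all $t>0$. By C2 and C3, the latter condition says that the constant cocycle $1$ is the only projective cocycle dominating $p$. ∎

## 4. Two complements

Neither of these is needed above.

**Other time parameters.** The proofs use only that times can be added, that any two can be compared, and that the smaller can be subtracted from the larger. Apart from the assertion about continuity, they hold word for word over the positive cone of any nontrivial totally ordered abelian group. In particular they cover the powers of a single endomorphism.

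**Continuity of the cocycle.** In [1, Proposition 2.2], continuity of projective cocycles is deduced from an automatic continuity theorem for algebras with separable predual. For $q$ it follows directly from the formula:

*If $\alpha$ is an $E_0$-semigroup, then $t\mapsto q_t$ is strongly continuous on $[0,\infty)$, and $q_0$ is the central carrier of $p$ in $M$.*

*Proof.* We have $q_0H=[MeH]=[MpH]$. Each map $t\mapsto\alpha_t(x)$ is strongly continuous, since it and $t\mapsto\alpha_t(x^*x)$ are weakly continuous. As $q$ decreases, it has one-sided limits $q_{t+}\le q_t\le q_{t-}$, the last for $t>0$.

The range of $q_{t+}$ contains $\alpha_s(x)e\xi$ for all $s>t$, $x\in M$ and $\xi\in H$. It therefore contains the limit $\alpha_t(x)e\xi$. Thus $q_{t+}=q_t$.

Now let $t,\delta>0$. Step C2 is valid for all nonnegative times. For $\max(0,t-\delta)<s<t$ it gives
$$q_s\alpha_s(q_0)=q_s,\qquad q_s\alpha_s(q_\delta)=q_{s+\delta}\le q_t .$$
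Let $s\uparrow t$ and then $\delta\downarrow0$. Using $q_{0+}=q_0$ and normality, we obtain $q_{t-}=q_{t-}\alpha_t(q_0)\le q_t$. ∎

In particular, $q_t\to1$ as $t\downarrow0$ when $M$ is a factor. This limit is asserted for general $M$ in [1, Proposition 2.2], but it can fail: for $M=\mathbb C^2$, $\alpha_t=\mathrm{id}$ and $p=(1,0)$, we have $q_t=p$ for all $t$. Theorems A–C do not depend on that assertion.
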